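\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Scalar curvature invariants and the Kundt conjecture in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Lorentzian metrics which can be deformed without changing any scalar curvature invariant. Our main result is the Kundt conjecture of Coley, Hervik and Pelavas in every dimension $n\geq 3$: away from a closed nowhere dense set, these metrics are exactly the degenerate Kundt metrics. The property can be read off from the curvature tensor and its first $\max(3,n-1)$ covariant derivatives, and this number is optimal for every $n$.

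Our second result treats Lorentzian metrics whose scalar invariants are all constant. Such a metric is either locally homogeneous or, on an open dense set, degenerate Kundt. In both cases its invariants are those of a locally homogeneous space. An appendix gives a weaker dichotomy for analytic metrics of any signature.
\end{abstract}

\section{Introduction}

This work is about the extent to which a metric is known from its \emph{scalar invariants}. These are the functions obtained by completely contracting tensor products of the curvature tensor $R$ and its covariant derivatives.

For Riemannian metrics the situation is well understood. The orthogonal group is compact, so its invariants separate orbits, and the scalar invariants determine the curvature tensor and all its derivatives at each point. For instance, a Riemannian manifold with constant scalar invariants is locally homogeneous \cite{PTV}.

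Both statements fail in Lorentzian signature. Every scalar invariant of the metric $2du\,(dv+H(u,x)\,du)+\sum (dx^i)^2$ is zero, whatever the function $H$. This leads to two questions.

\begin{question}\label{q: deform} Which Lorentzian metrics can be deformed without changing their scalar invariants?
\end{question}

\begin{question}\label{q: csi} Which Lorentzian metrics have constant scalar invariants?
\end{question}

To make the first question precise, we use the following local form of the notion of $\mathcal I$-non-degeneracy from \cite{CHP09a}.

\begin{defin}\label{def: rigid} A metric $g$ is \emph{rigid} at $p$ if the following holds. Whenever $g_\tau$, $\tau\in[0,1]$, is a family of metrics on a neighborhood of $p$, continuous in the $C^\infty$ topology, such that $g_0=g$ and each scalar invariant is the same function for all $\tau$, the germs of $g_\tau$ and $g$ at $p$ are isometric.
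\end{defin}

A Lorentzian metric is called \emph{degenerate Kundt} if it can be written locally as
\begin{equation}\label{eqn: kundt}
g=2du\,\big(dv+H\,du+W_i\,dx^i\big)+h_{ij}\,dx^idx^j,\qquad H=v^2H_2+vH_1+H_0,\quad W_i=vW_i^1+W_i^0,
\end{equation}
where $h_{ij}$, $H_a$ and $W_i^a$ are functions of $(u,x)$. Coley, Hervik and Pelavas showed that in dimension four these metrics are the answer to Question \ref{q: deform}, and they conjectured the same in all dimensions \cite{CHP09a,CHP10}. This is known as the Kundt conjecture; see \cite{OPP} for a survey. Our main result confirms it. Throughout, manifolds are smooth, of dimension $n\geq 3$, and
$$N=\max(3,n-1).$$

\noindent
\textbf{Theorem \ref{thm: kundt conjecture}.} \textit{Every Lorentzian manifold has an open dense subset at each point $p$ of which exactly one of the following holds: 1) the metric is rigid at $p$, or 2) the metric is degenerate Kundt near $p$.}

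\bigskip

The two cases are separated by an algebraic condition of finite order. A tensor is \emph{aligned} with a null line $L$ if it stays bounded under the boosts which contract $L$. In the relativity literature such a tensor is said to be of type II or more special.

\bigskip
\noindent
\textbf{Theorem \ref{thm: aligned implies kundt}.} \textit{Suppose that at each point of a Lorentzian manifold the tensors $R,\nabla R,\dots,\nabla^NR$ are aligned with a common null line. Then the metric is degenerate Kundt on an open dense subset.}

\begin{remark*} No regularity is assumed of the null lines. The number $N$ cannot be lowered in any dimension, see Theorem \ref{thm: sharp}.
\end{remark*}

The Kundt conjecture was known in dimensions three and four \cite{CHP09a,CHP10}. In all dimensions it was known for metrics with vanishing invariants \cite{CMPP,Hervik}, and for metrics whose curvature tensors of all orders are fixed by a boost \cite{MCWH}. Hervik \cite{Hervik} used real invariant theory to prove the algebraic half of the general conjecture: curvature tensors which are not characterized by their invariants are aligned. What remained was to pass from alignment to the Kundt form. To our knowledge, the strongest results on this step are due to Aadne and Wylleman \cite{AW}. They carry it out under a genericity condition, and when the Weyl or trace-free Ricci tensor is of type III or N. They also show that three derivatives suffice when $n=3,4$.

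\bigskip

Our second result answers Question \ref{q: csi}. It proves the $CSI_K$ and $CSI_F$ conjectures of \cite{CHP06}, which were established in dimensions three and four in \cite{CHP08,CHP09b}. The full statement is in Section \ref{sec: csi}.

\bigskip
\noindent
\textbf{Theorem \ref{thm: csi}.} \textit{A connected Lorentzian manifold with constant scalar invariants is either locally homogeneous or degenerate Kundt on an open dense subset. In both cases some locally homogeneous Lorentzian manifold has the same invariants.}

\bigskip

Our approach shares its use of closed orbits with Jablonski's work on Einstein solvmanifolds \cite{Jab}. There a geometric question is converted into the question of whether an orbit of a real reductive group is closed, and two principles are then applied. First, closedness is an infinitesimal matter: once the stabilizer has been split off, it is decided by the signs of the weights of one-parameter subgroups. Second, an object which is uniquely attached to a point of the representation inherits the symmetries of that point.

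Similar principles apply to the orbit of $(R,\dots,\nabla^kR)$ under the Lorentz group. This orbit fails to be closed exactly when there is one, and only one, aligned line $L$. The role of a symmetry is played by parallel transport in the directions orthogonal to $L$, which preserves alignment up to the order to which the derivatives of the curvature are aligned. Uniqueness should therefore force $L$ to be parallel along $L^\perp$, and this is the Kundt condition. To make the argument work with finitely many derivatives, we split off the stabilizer of the closed orbit in the boundary and compute in a slice.

\bigskip

\textit{Table of Contents.} Section \ref{sec: jets} recalls curvature jets and Kundt metrics. Section \ref{sec: orbits} describes the orbits of the Lorentz group on tensors. Section \ref{sec: transport} contains the two lemmas on which the paper rests. The Kundt conjecture is proved in Section \ref{sec: main}, and constant invariants are treated in Section \ref{sec: csi}. Section \ref{sec: sharp} shows that $N$ is optimal. The appendix deals with other signatures.

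\section{Curvature jets and Kundt metrics}\label{sec: jets}

\subsection*{The curvature jet}
In this subsection the signature is arbitrary. Let $V$ be a vector space with a scalar product $\ip{\ ,\ }$ of the signature of $g$, and let $G=O(V)$, with Lie algebra $\g$. We identify $V$ with $V^*$, and $\g$ with $\wedge^2V$ by $(v\wedge w)z=\ip{v,z}w-\ip{w,z}v$. The letter $\W$ denotes a finite direct sum of tensor powers of $V$, and its elements are called tensors. We also give $V$ a Euclidean inner product for which some $\ip{\ ,\ }$-orthonormal basis is orthonormal. It induces one on $\W$, with norm $|\cdot|$. The group $G$ and its action on $\W$ are compatible with transposition.

Let $F(M)$ be the bundle of linear isometries $V\to T_pM$. Taking components gives an equivariant map
$$T^k=(R,\nabla R,\dots,\nabla^kR):F(M)\to\W .$$
We write $T^k(p)$ when the choice of frame at $p$ is immaterial. By Weyl's theorem, the scalar invariants span the functions $\Phi\circ T^k$ with $\Phi$ a $G$-invariant polynomial. The derivative of $T^k$ along the standard horizontal field $B(v)$, $v\in V$, is $\nabla_vT^k$, and its vertical derivatives are given by equivariance. Hence the rank of $T^k$ at a frame is determined by the orbit of $T^{k+1}$ at that frame.

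The following is Cartan's equivalence theorem for the canonical coframe of $F(M)$, see \cite[Chapter 14]{Olver}.

\begin{thm}[Cartan]\label{thm: cartan} Let $f,f'$ be frames for metrics $g,g'$. Suppose that near these frames the maps $T^k$ and $T^{k+1}$ of both metrics have the same constant rank $r$, and that both maps $T^{k+1}$ take values in one $r$-dimensional submanifold of $\W$. If $T^{k+1}_g(f)=T^{k+1}_{g'}(f')$, then a local isometry takes $f$ to $f'$.
\end{thm}

Taking the submanifold to be an orbit, with $k$ so large that the dimension of the orbit has stabilized, we recover a theorem of Singer \cite{Singer} in any signature.

\begin{cor}\label{cor: singer} If each $T^k$ takes values in a single $G$-orbit, then $g$ is locally homogeneous.
\end{cor}

\subsection*{Boost weights}
Now let $V$ be Lorentzian. Fix a basis $\ell,\ell',m_1,\dots,m_{n-2}$, orthonormal for the Euclidean product, whose only non-zero scalar products are $\ip{\ell,\ell'}=\ip{m_i,m_i}=1$. The image of this basis under a frame is called a null frame.

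The boost generator $\ell\wedge\ell'$ has eigenvalue $-1$ on $\ell$, $0$ on the $m_i$, and $1$ on $\ell'$. Its eigenvalues on $\W$ are called \emph{weights}, and $T_w$ denotes the part of $T$ of weight $w$. The tensor $T$ is aligned with $\R\ell$ if and only if $T_w=0$ for all $w>0$. Equivalently, $T$ vanishes on every list of basis vectors in which $\ell$ occurs more often than $\ell'$.

We have $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_{-1}$ and $\g_1$ are abelian and are spanned by the $\ell\wedge m_i$ and the $\ell'\wedge m_i$, respectively. The stabilizer $P$ of $\R\ell$ has Lie algebra $\g_{-1}\oplus \g_0$ and preserves the space of aligned tensors. The group $\exp\g_{-1}$ is transitive on the null lines other than $\R\ell$.

In a smooth null frame, with connection form $\Gamma$, we have
\begin{equation}\label{eqn: nabla}
\nabla T=\ell\otimes\nabla_{\ell'}T+\sum_i m_i\otimes\nabla_{m_i}T+\ell'\otimes\nabla_\ell T,\qquad \nabla_XT=X(T)+\Gamma(X)T,
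\end{equation}
where $X(T)$ is the derivative of the components.

\subsection*{Kundt metrics}
A smooth null line field $L$, locally spanned by $\ell$, is called \emph{Kundt} if $\nabla_X\ell\in L$ for all $X\in L^\perp$. The results of this subsection are known, see \cite{CHPP,OPP}, and \cite{HHY} for the scaling argument. We include short proofs.

\begin{prop}\label{prop: normal form} If $L$ is Kundt and $R$ and $\nabla R$ are aligned with $L$, then $g$ is locally of the form (\ref{eqn: kundt}) with $L=\R\partial_v$.
\end{prop}

\begin{proof} For sections $X,Y$ of $L^\perp$ we have $\ip{\nabla_XY,\ell}=0$, so $L^\perp$ is integrable. Thus we may take $\ell$ to be the gradient of a function $u$, and then $\nabla_\ell\ell=0$. Choose coordinates $(u,v,x)$ with $\ell=\partial_v$. The metric takes the form $2du(dv+Hdu+W_idx^i)+h_{ij}dx^idx^j$.

Along a $v$-line choose a parallel null frame beginning with $\ell$. Write $\partial_u=\ell'+a+b\ell$ and $\partial_i=a_i+b_i\ell$, with $a,a_i$ in the span of the $m_j$. These are Jacobi fields. As $R$ is aligned, $\ip{R(\ell,y)\ell,z}$ vanishes for all frame vectors $y,z$ except $y=z=\ell'$. Hence $a''=0$, $b_i''=0$ and $b''=\ip{R(\ell,\ell')\ell,\ell'}$. As $\nabla R$ is aligned, $b'''=0$. Also $a_i'=0$, since $\nabla_\ell\partial_i=\nabla_{\partial_i}\ell\in L$. The result follows from $h_{ij}=\ip{a_i,a_j}$, $W_i=b_i+\ip{a,a_i}$ and $2H=2b+\ip{a,a}$.
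\end{proof}

Let $g$ be as in (\ref{eqn: kundt}). The formula extends $g$ to all $v\in\R$. Translating $u$ and $v$ preserves its form, so any given point may be assumed to have $u=v=0$. We use the null frames
\begin{equation}\label{eqn: frame}
\ell=\partial_v,\qquad \ell'=\partial_u-H\partial_v,\qquad m_j=m_j^i(\partial_i-W_i\partial_v),
\end{equation}
where the $m^i_j\partial_i$ are orthonormal for $h$. Define the \emph{limit metric}
$$g^0=2du\,\big(dv+v^2H_2(0,x)\,du+vW^1_i(0,x)\,dx^i\big)+h_{ij}(0,x)\,dx^idx^j .$$

\begin{prop}\label{prop: limit} For the metric (\ref{eqn: kundt}), every $T^k$ is aligned with $\R\partial_v$. At the points $(0,0,x)$, in the frames (\ref{eqn: frame}), the tensor $T^k$ of $g^0$ is the weight zero part of the tensor $T^k$ of $g$.
\end{prop}

\begin{proof} Let $\varphi_\epsilon(u,v,x)=(\epsilon u,v/\epsilon,x)$. The metrics $\varphi_\epsilon^*g$ have the form (\ref{eqn: kundt}) and converge smoothly to $g^0$ as $\epsilon\to0$. The map $\varphi_\epsilon$ fixes $(0,0,x)$, where it takes the frame (\ref{eqn: frame}) of $\varphi_\epsilon^*g$ to the frame $(\epsilon^{-1}\ell,\epsilon\ell',m_j)$ of $g$. So the curvature jet of $\varphi_\epsilon^*g$ at this point is $\sum_w\epsilon^{-w}T^k_w$. This converges to the jet of $g^0$, which gives both claims.
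\end{proof}

\begin{cor}\label{cor: not rigid} A degenerate Kundt metric is not rigid at any point.
\end{cor}

\begin{proof} An aligned tensor $T$ has the same invariants as $T_0$, which lies in the closure of its orbit. By Proposition \ref{prop: limit}, the scalar invariants are therefore unchanged when $H_0$ is replaced by $H_0+\tau\psi(u,x)$. Center the coordinates at $p$ and let $\psi$ be a homogeneous polynomial of degree $k+2$. Then $T^k(p)$ depends affinely on $\psi$, and the components $\nabla^kR(\,\cdot\,;\partial_u,\partial_i,\partial_u,\partial_j)$ change, up to sign, by $\tau$ times the $k$-th derivatives of $\partial_i\partial_j\psi$. So $T^k(p)$ ranges over an affine space of dimension at least $k+1$. For $k\geq\dim G$ this space is not contained in one orbit.
\end{proof}

\section{Closed orbits and aligned lines}\label{sec: orbits}

\subsection*{Stable tensors}
In this subsection the signature is again arbitrary. We use two facts about real reductive groups.
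\begin{enumerate}
\item (Hilbert--Mumford criterion \cite{Birkes}.) If $G\cdot T$ is not closed, then there is $\lambda\in\g$, diagonalizable over $\R$, such that $\lim_{t\to\infty}\exp(t\lambda)T$ exists and is not in $G\cdot T$.
\item A common level set of the invariant polynomials contains only finitely many closed $G$-orbits. Indeed, a closed real orbit lies in a closed complex orbit \cite{Birkes}, the complex level set contains just one of these, and its real points form finitely many real orbits \cite[Proposition 2.3]{BHC}.
\end{enumerate}

\begin{defin} A tensor $T$ is \emph{stable} if there is no non-zero symmetric $\lambda\in\g$ for which $\exp(t\lambda)T$ is bounded for $t\geq0$.
\end{defin}

\begin{lemma}\label{lemma: stable} The stable tensors form an open $G$-invariant set on which $G$ acts properly. The orbit of a stable tensor is open and closed in its level set of the invariant polynomials.
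\end{lemma}

\begin{proof} For symmetric $\lambda$ the function $|\exp(t\lambda)T|^2$ is convex, so it is bounded for $t\geq0$ if and only if it is at most $|T|^2$ there. This is a closed condition on $(\lambda,T)$. As we may take $|\lambda|=1$, the stable set is open.

Suppose that $T_j\to T$, that $a_j\to\infty$ in $G$, and that $a_jT_j$ is bounded. Write $a_j=k_j\exp(t_j\lambda_j)$ with $k_j$ orthogonal, $\lambda_j$ symmetric of norm one and $t_j\to\infty$. We may assume $\lambda_j\to\lambda$. By convexity, $\exp(t\lambda_j)T_j$ is uniformly bounded for $0\leq t\leq t_j$. So $\exp(t\lambda)T$ is bounded and $T$ is not stable. It follows that $T$ is stable exactly when its orbit map is proper, which is a $G$-invariant condition, and that the action on the stable set is proper. In particular, stable orbits are closed in $\W$. The last claim now follows from the second fact above.
\end{proof}

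\subsection*{The set of aligned lines}
Let $V$ be Lorentzian. Denote by $Y(T)$ the set of null lines with which $T$ is aligned, and by $E(T)$ their span. The next statement is a form of the alignment theorem of \cite{Hervik}.

\begin{prop}\label{prop: trichotomy} Let $d=\dim E(T)$.
\begin{enumerate}
\item We have $d=0$ if and only if $T$ is stable.
\item If $d\geq 2$, then $T$ is fixed by $SO_0(E(T))$, the set $Y(T)$ consists of all null lines of $E(T)$, and $G\cdot T$ is closed. If moreover $\R\ell\in Y(T)$, then
\begin{equation}\label{eqn: conjugate to T0} T=\exp(\eta)\,T_0\quad\mbox{ for some }\eta\in\g_{-1}.\end{equation}
\item If $d=1$, then $G\cdot T$ is not closed.
\end{enumerate}
\end{prop}

\begin{proof} The non-zero $\R$-diagonalizable elements of $\g$ generate boosts, and every null line is contracted by a symmetric one. This gives the first claim.

A tensor aligned with both $\R\ell$ and $\R\ell'$ has weight zero, so it is killed by $\ell\wedge\ell'$. The same holds for any two aligned lines, and the resulting bivectors span $\wedge^2E(T)=\mathfrak{so}(E(T))$. If $d\geq3$, then $SO_0(E(T))$ is transitive on the null lines of $E(T)$, and if $d=2$ there are only two such lines. So all of them are aligned.

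Let $\R\ell\in Y(T)$ and write a second aligned line as $\R\exp(\eta)\ell'$ with $\eta\in\g_{-1}$. Then $\exp(-\eta)T$ has weight zero. Its weight zero part is $T_0$, and this proves (\ref{eqn: conjugate to T0}). Thus every limit of $T$ under a boost lies in $G\cdot T$, and the orbit is closed by the Hilbert--Mumford criterion.

Finally, let $Y(T)=\{\R\ell\}$. The limit $T_0$ has at least two aligned lines, so it is not in $G\cdot T$.
\end{proof}

\begin{lemma}\label{lemma: generic} If $T:U\to\W$ is smooth, then on an open dense subset of $U$ the space $E(T(p))$ has locally constant dimension and depends smoothly on $p$.
\end{lemma}

\begin{proof} The map $T\mapsto E(T)$ is semialgebraic. So $\W$ is a finite union of smooth submanifolds on each of which it is a smooth map to one Grassmannian \cite{BCR}. Their preimages are finitely many locally closed sets covering $U$, and the union of the interiors of these sets is dense.
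\end{proof}

\section{Transporting an aligned line}\label{sec: transport}

\subsection*{Splitting off the stabilizer}
Let $T$ be a tensor field which is aligned with a smooth null line field $L$. In a null frame with $\ell\in L$ we have $T=T_0+T_-$, where $T_-$ has only negative weights.

\begin{defin} A smooth null frame with $\ell\in L$ is \emph{adapted} to $T$ if
\begin{enumerate}
\item $E(T_0)$ is the same subspace $E=\mathrm{span}(\ell,\ell',m_1,\dots,m_{d-2})$ at all points, and
\item $T_{-1}$ is orthogonal to $\g_{-1}T_0$ for the Euclidean product.
\end{enumerate}
\end{defin}

Suppose the first condition holds, and put $\h=\wedge^2E$ and $\m=E\wedge E^\perp$. Then $\g_{\pm1}=\h_{\pm1}\oplus\m_{\pm1}$, and $\h T_0=0$ by Proposition \ref{prop: trichotomy}. Moreover,
\begin{equation}\label{eqn: injective}
\xi\mapsto\xi T_0\ \mbox{ is injective on }\m_1\mbox{ and on }\m_{-1}.
\end{equation}
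For if a non-zero $\xi\in\m_1$ killed $T_0$, then $\exp(\xi)\ell$ would span an aligned line outside $E$. The same argument applies to $\m_{-1}$ and $\ell'$.

Adapted frames exist near every point of an open dense set. Indeed, by Lemma \ref{lemma: generic} we obtain the first condition by rotating the $m_i$. A change of frame which replaces $T$ by $\exp(\eta)T$, with $\eta\in\m_{-1}$, preserves $T_0$ and adds $\eta T_0$ to $T_{-1}$. By (\ref{eqn: injective}), a unique smooth $\eta$ gives the second condition.

\begin{lemma}\label{lemma: transport} Fix a frame adapted to $T$ near $p$, and let $X\in T_pM$ be orthogonal to $\ell$.
\begin{enumerate}
\item If $\nabla T$ is aligned with $L$ at $p$, then $\nabla_X\ell\in E$.
\item Let $s\geq1$. Suppose that $T_w$ vanishes near $p$ for $-s<w<0$, and that $T_{-s}(p)\neq0$. If $\nabla T,\dots,\nabla^{s+1}T$ are aligned with $L$ at $p$, then $\nabla_X\ell\in L$.
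\end{enumerate}
\end{lemma}

\begin{proof} Suppose that $\nabla^iT$ is aligned at $p$ for $i\leq j$. Let $\gamma$ be the geodesic with $\gamma'(0)=X$. Write $T(t)$ for the components of $T$ at $\gamma(t)$ in the adapted frame. Its components in the parallel frame with the same initial value are $a(t)T(t)$, where $a(t)\in G$ and $a(0)=1$.

The $i$-th derivative of $a(t)T(t)$ at $t=0$ is $\nabla^iT(X,\dots,X;\,\cdot\,)$. As $X$ is a combination of $\ell$ and the $m_i$, this tensor is aligned for $i\leq j$. So the part of $a(t)T(t)$ of positive weight is $O(t^{j+1})$. For small $t$, write $a(t)=q(t)\exp\xi(t)$ with $q(t)\in P$ and $\xi(t)\in\g_1$ smooth, and $\xi(0)=0$. Since $P$ preserves the aligned tensors, we get
\begin{equation}\label{eqn: weight one}
\big(\exp(\xi(t))\,T(t)\big)_1=O(t^{j+1}).
\end{equation}
Also $\nabla_X\ell=a'(0)\ell\equiv\xi'(0)\ell$ modulo $L$. Write $\xi=\xi_\h+\xi_\m$ with $\xi_\h\in\h_1$ and $\xi_\m\in\m_1$. We must show that $\xi_\m'(0)=0$ in the first part, and that $\xi_\h'(0)=0$ as well in the second.

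Let $S(t)$ be the Euclidean orthogonal complement of $\m T_0(t)$. The space $\m T_0$ is $\h$-invariant and $\h$ is closed under transposition, so $S(t)$ is $\h$-invariant. In particular it is a sum of weight spaces. Now $\m T_0$ has only the weights $-1,0,1$, and its part of weight $-1$ is $\g_{-1}T_0$. As the frame is adapted, $T_-\in S(t)$. Hence $\widehat T=\exp(\xi_\h)T_-$ and its part $\widehat T_1$ lie in $S(t)$.

Since $\g_1$ is abelian and $\h T_0=0$, we have $\exp(\xi)T=\exp(\xi_\m)(T_0+\widehat T)$. Both $\widehat T_0$ and $\xi_\m$ are $O(t)$, and so
$$\big(\exp(\xi)T\big)_1=\xi_\m T_0+\widehat T_1+O\big(|t|\,|\xi_\m|\big).$$
The first two terms are orthogonal, and $|\xi_\m T_0|\geq c|\xi_\m|$ for some $c>0$ by (\ref{eqn: injective}). For small $t$ the error term can therefore be absorbed, and (\ref{eqn: weight one}) gives
$$|\xi_\m|+|\widehat T_1|=O(t^{j+1}).$$
With $j=1$ this proves the first part.

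In the second part we have $j=s+1$, while
$$\widehat T_1=\sum_{i\geq s+1}\frac{1}{i!}\,\xi_\h^i\,T_{1-i}=\frac{t^{s+1}}{(s+1)!}\,\xi_\h'(0)^{s+1}\,T_{-s}(p)+O(t^{s+2}).$$
Thus $\xi_\h'(0)^{s+1}T_{-s}(p)=0$. A non-zero $\zeta\in\g_1$ is the raising operator of an $\mathfrak{sl}_2$-triple with neutral element $2\,\ell\wedge\ell'$, so $\zeta^{2s}$ is injective on tensors of weight $-s$. As $s+1\leq2s$, we conclude that $\xi'_\h(0)=0$.
\end{proof}

\subsection*{Weights of the curvature tensors}
The number of derivatives used in Lemma \ref{lemma: transport} depends on $s$. For curvature tensors, $s$ is controlled by the Bianchi identity.

\begin{lemma}\label{lemma: bianchi} Let $k\geq1$. Suppose that $T^{k-1}$ has weight zero in a smooth null frame on an open set, and that $\dim E(T^{k-1})\geq3$. Then $\nabla^kR$ has no part of weight less than $-1$.
\end{lemma}

\begin{proof} By (\ref{eqn: nabla}), the weights of $\nabla^kR$ are at least $-2$, and the part of weight $-2$ is
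$$Q=\ell\otimes\eta\,\nabla^{k-1}R,\qquad\eta=\Gamma(\ell')_{-1}\in\g_{-1}.$$
By the Ricci identity, exchanging two derivative slots changes $\nabla^kR$ by contractions of products of lower derivatives of $R$, and these have weight zero. So $Q$ is symmetric in its $k$ derivative slots. Hence $Q=\ell^{\otimes k}\otimes C$ for some $C\in S^2(\wedge^2V)$. The second Bianchi identity says that $C$ is killed by wedging its first factor with $\ell$. By symmetry, $C\in S^2(\ell\wedge V)$.

The space $E(T^{k-1})$ contains $\ell$, $\ell'$ and a non-zero vector $z$ orthogonal to both. The element $\ell\wedge z\in\g_{-1}$ kills $\ell$ and $\nabla^{k-1}R$, and it commutes with $\eta$. So it kills $Q$, and hence $C$. Regard $C$ as a quadratic polynomial in the variables $\ell\wedge\ell'$ and $\ell\wedge m_i$. The element $\ell\wedge z$ acts as the derivation which sends $\ell\wedge\ell'$ to $\ell\wedge z$ and each $\ell\wedge m_i$ to zero. Therefore $C$ does not involve $\ell\wedge\ell'$. Thus $Q$ has weight $-k-2$ as well as weight $-2$, and so $Q=0$.
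\end{proof}

\section{The Kundt conjecture}\label{sec: main}

\subsection*{Aligned curvature}

\begin{thm}\label{thm: aligned implies kundt} Suppose that at each point of a Lorentzian manifold the tensors $R,\nabla R,\dots,\nabla^NR$ are aligned with a common null line. Then the metric is degenerate Kundt on an open dense subset.
\end{thm}

\begin{proof} By Proposition \ref{prop: normal form}, it suffices to show that every non-empty open set contains a smaller one which carries a Kundt line field aligned with $R$ and $\nabla R$. So we may shrink the manifold freely.

Put $E_k=E(T^k)\subset TM$. By Lemma \ref{lemma: generic}, we may assume that $E_0\supset E_1\supset\dots\supset E_N$ are smooth subbundles, of ranks $d_0\geq\dots\geq d_N\geq1$. Let $k$ be the least index for which $d_k\leq2$ or $d_k=d_{k+1}$. We claim that $k$ exists and
\begin{equation}\label{eqn: k} k\leq n-3.\end{equation}
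If $d_0=n$, then $R$ has constant sectional curvature at each point. By Schur's theorem $\nabla R=0$, so $k=0$. If $d_0\leq n-1$, a strictly decreasing sequence starting at $d_0$ is at most $2$ after $n-3$ steps. This proves the claim.

\bigskip

\noindent\textbf{Case 1: $d_k=2$.} Choose a smooth null frame with $\ell,\ell'\in E_k$ and $\ell\in E_{k+1}$. In this frame $T^k$ has weight zero, so the frame is adapted to $T^k$ with $E=E_k$. For $X\perp\ell$, the first part of Lemma \ref{lemma: transport} gives $\nabla_X\ell\in E_k\cap\ell^\perp=\R\ell$. So $\R\ell$ is Kundt, and it is aligned with $T^{k+1}$.

\bigskip

\noindent\textbf{Case 2: $d_k=d_{k+1}\geq3$.} Let $\mathcal Y$ be the bundle of null lines of $E_k$. It is a submanifold of the bundle of all null lines, and each of its points is aligned with $T^{k+1}$. At $(p,L)\in\mathcal Y$, let $\mathcal D$ be the horizontal lift of $L^\perp$. (This tautological plane field was used by Zeghib \cite{Zeghib} to study null geodesic hypersurfaces.)

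Choose a smooth null frame whose first $d_k$ vectors span $E_k$, with $\ell(p)\in L$. It is adapted to $T^k$, so $\nabla_X\ell\in E_k$ for $X\in L^\perp$ by Lemma \ref{lemma: transport}. The horizontal lift of $X$ differs from its image under the section $\R\ell$ by the vertical vector $\nabla_X\ell$ mod $L$. Hence $\mathcal D$ is tangent to $\mathcal Y$.

On the manifold of frames with $\ell\in E_k$, the preimage of $\mathcal D$ is spanned by the fields $B(v)$, $v\in\ell^\perp$, and the vertical fields of $\g_{-1}\oplus\g_0$. This algebra preserves $\ell^\perp$. The bracket $[B(v),B(w)]$ is the vertical field of $-R(v,w)$, which lies in $\g_{-1}\oplus\g_0$ for $v,w\in\ell^\perp$ because $R$ is aligned. So $\mathcal D$ is integrable.

Take a short curve in $\mathcal Y$ through $(p,L)$ whose projection is transverse to $L^\perp$. The local leaves of $\mathcal D$ through this curve form an $n$-dimensional submanifold, which projects diffeomorphically onto a neighborhood of $p$. It is the graph of a null line field in $E_k$. This field is Kundt, since $\mathcal D$ is tangent to its graph.

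\bigskip

\noindent\textbf{Case 3: $d_k=1$.} Here $L=E_k=E_N$ is a smooth line field aligned with $T^N$. Put $T=T^k$ and choose an adapted frame. As $T$ has only one aligned line, $T_-$ vanishes nowhere. After shrinking, $T_{-1}$ vanishes either nowhere or identically.

If $T_{-1}$ vanishes nowhere, we apply the second part of Lemma \ref{lemma: transport} with $s=1$. This requires $T^{k+2}$ to be aligned, and $k+2\leq n-1\leq N$ by (\ref{eqn: k}). So $L$ is Kundt.

Suppose that $T_{-1}\equiv0$ and $k=0$. The weights of $R$ are at least $-2$, so $T_{-2}$ vanishes nowhere. We apply the lemma with $s=2$. This requires $T^3$ to be aligned, and $3\leq N$. Again $L$ is Kundt.

Finally, suppose that $T_{-1}\equiv0$ and $k\geq1$. Then $d_{k-1}\geq3$ by the choice of $k$. At each point, (\ref{eqn: conjugate to T0}) gives $T^{k-1}=\exp(\eta)T^{k-1}_0$ with $\eta\in\g_{-1}$. Comparing parts of weight $-1$ shows that $\eta T_0^{k-1}=0$. So $T^{k-1}$ has weight zero in our frame. By Lemma \ref{lemma: bianchi}, $T_-=T_{-1}=0$. This is a contradiction, so this last possibility does not occur.
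\end{proof}

\begin{remark*} The proof shows that three derivatives suffice in every dimension on an open set where $R$ is not fixed by any boost.
\end{remark*}

\subsection*{Stable curvature}

\begin{prop}\label{prop: rigid} Let $g$ be a metric of any signature, and suppose that some $T^j$ is stable at every point of an open set $U$. Then $g$ is rigid at all points of an open dense subset of $U$.
\end{prop}

\begin{proof} Again we may shrink $U$ freely. For $k\geq j$ the tensor $T^k$ is stable on $U$. The rank of $T^k$ is lower semicontinuous, non-decreasing in $k$ and at most $\dim F(M)$. So we may assume that $T^k$ and $T^{k+1}$ have the same constant rank $r$ on $F(U)$, for some $k\geq j$.

As $G$ acts properly on the stable tensors, these split by orbit type into a locally finite family of invariant submanifolds, whose quotients by $G$ are manifolds. After shrinking $U$, the map $T^{k+1}$ takes values in one such submanifold $Z$, and the induced map $U\to Z/G$ is a submersion onto an embedded submanifold. Let $\mathcal C\subset Z$ be the preimage of the latter. By equivariance, $T^{k+1}:F(U)\to\mathcal C$ is a submersion, so $\dim\mathcal C=r$.

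Let $p\in U$ and let $g_\tau$ be a family as in Definition \ref{def: rigid}. Fix a point near $p$, and at that point choose $g_\tau$-frames depending continuously on $\tau$. For $i\geq j$, the tensors $T^i_{g_\tau}$ form a path in a level set of the invariant polynomials. By Lemma \ref{lemma: stable}, this path stays in the orbit of $T^i_g$. It follows that, over a neighborhood of $p$, the maps $T^k_{g_\tau}$ and $T^{k+1}_{g_\tau}$ have rank $r$ and the latter takes values in $\mathcal C$. Moreover $T^{k+1}_{g_\tau}$ and $T^{k+1}_g$ agree at suitable frames over $p$. Now apply Theorem \ref{thm: cartan}.
\end{proof}

\subsection*{Determining whether a metric is rigid}

\begin{thm}\label{thm: kundt conjecture} Every Lorentzian manifold has an open dense subset at each point $p$ of which exactly one of the following holds: 1) the metric is rigid at $p$, or 2) the metric is degenerate Kundt near $p$.
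\end{thm}

At the points of this subset, the alternative is decided as follows.

\bigskip
\noindent\textbf{Step 1:} Compute $T^N(p)=(R,\nabla R,\dots,\nabla^NR)$.

\bigskip
\noindent\textbf{Step 2:} Solve the polynomial equations for a null line aligned with $T^N(p)$.
\begin{quote}
If there is no solution, the metric is rigid at $p$.\\
If there is a solution, the metric is degenerate Kundt near $p$.
\end{quote}

\begin{proof} Let $U$ be the open set on which $T^N$ is stable, that is, has no aligned line. Let $U'$ be the interior of its complement. Then $U\cup U'$ is dense. Apply Proposition \ref{prop: rigid} on $U$ and Theorem \ref{thm: aligned implies kundt} on $U'$. The two cases exclude each other by Corollary \ref{cor: not rigid}.
\end{proof}

\section{Constant scalar invariants}\label{sec: csi}

\begin{thm}\label{thm: csi} Let $(M,g)$ be a connected Lorentzian manifold with constant scalar invariants. If $g$ is not locally homogeneous, then near each point of an open dense subset it has the form (\ref{eqn: kundt}), and the following hold.
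\begin{enumerate}
\item There is a smooth null frame in which, for every $k$, the parts of $\nabla^kR$ of positive weight vanish and the part of weight zero is constant.
\item For each $u$, the transverse metric $h_{ij}(u,x)dx^idx^j$ is locally homogeneous.
\item The limit metric $g^0$ is locally homogeneous on $\{v>0\}$ and has the same scalar invariants as $g$.
\end{enumerate}
\end{thm}

\begin{remark*} For metrics already known to be Kundt, statements closely related to these three appear in \cite{CHP06,HM}. The main point is that no other metrics occur.
\end{remark*}

\begin{proof} Suppose that $T^N$ is stable at one point. By Lemma \ref{lemma: stable} and the connectedness of $M$, each $T^k$ with $k\geq N$ takes values in one orbit. Then $g$ is locally homogeneous by Corollary \ref{cor: singer}. So we may assume that $T^N$ is aligned at every point. Theorem \ref{thm: aligned implies kundt} then gives the form (\ref{eqn: kundt}) on an open dense set. We work in a connected chart centered at a point $p$, with a frame (\ref{eqn: frame}).

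\bigskip
\noindent\textbf{Part 1.} The parts of positive weight vanish by Proposition \ref{prop: limit}. The tensor $T^k_0$ has the same invariants as $T^k$, and its orbit is closed by Proposition \ref{prop: trichotomy}. So $T^k_0$ takes values in finitely many $G$-orbits.

Let $K=SO(n-2)$ act on the span of the $m_i$. We claim that the tensors of weight zero in a $G$-orbit form finitely many $K$-orbits. If $A$ and $aA$ have weight zero, then $a^{-1}\ell$ and $a^{-1}\ell'$ lie in $E(A)$. The group $SO_0(E(A))$ fixes $A$ and is transitive on unordered pairs of distinct null lines of $E(A)$. So we may assume that $a\in O(1,1)\times O(n-2)$. This group has finitely many components, and its identity component acts on tensors of weight zero through $K$. The claim follows.

By connectedness, $T^k_0$ takes values in a single $K$-orbit. The stabilizers of the tensors $T^k_0(p)$ in $K$ form a decreasing sequence of compact Lie groups, which is constant from some index $k_0$ on. Near $p$, rotate the $m_i$ smoothly so that $T_0^{k_0}$ is constant. For $k\geq k_0$, the value of $T^k_0$ at a nearby point is $bT^k_0(p)$ for some $b\in K$. This $b$ fixes $T_0^{k_0}(p)$, and hence it fixes $T^k_0(p)$. So $T^k_0$ is constant for all $k$.

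\bigskip
\noindent\textbf{Part 2.} Let $\Sigma=\{u=v=0\}$. By Part 1 and Proposition \ref{prop: limit}, all curvature tensors of $g^0$ have constant components along $\Sigma$. The maps $\varphi_\epsilon$ are isometries of $g^0$ with fixed set $\Sigma$, so $\Sigma$ is totally geodesic for $g^0$. Its curvature tensors are thus the restrictions of those of $g^0$, and they too have constant components. By Corollary \ref{cor: singer}, $h(0,\cdot)$ is locally homogeneous. Translating $u$ gives the general case.

\bigskip
\noindent\textbf{Part 3.} In this part all tensors are those of $g^0$. Transport the frame at $(0,0,x)$ in parallel along the geodesic $v\mapsto(0,v,x)$. The curvature tensors of $g^0$ are aligned with $\R\partial_v$ everywhere. Hence $\nabla^jT^k(\partial_v,\dots,\partial_v;\,\cdot\,)=0$ for $j>k+4$, and the components of $T^k$ in the parallel frame are polynomials in $v$. Their coefficients are given by components of curvature tensors at $(0,0,x)$, so they do not depend on $x$. Thus the orbit of $T^k$ at $(0,1,x)$ is independent of $x$.

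The translations of $u$ and the maps $\varphi_\epsilon$ are isometries of $g^0$, and they act transitively on the half-plane $\{(u,v)\ |\ v>0\}$. By Corollary \ref{cor: singer}, $g^0$ is locally homogeneous on $\{v>0\}$. By continuity, its invariants there equal their values on $\Sigma$, which are those of $g$.
\end{proof}

\section{The number of derivatives}\label{sec: sharp}

\begin{thm}\label{thm: sharp} For each $n\geq3$ there is a Lorentzian $n$-manifold on which $T^{N-1}$ has an aligned line at every point, but of which no open subset is degenerate Kundt.
\end{thm}

\subsection*{Dimensions three and four}
Here $N=3$. Take the Vaidya-type metric $2du\,dr+u\,du^2+r^2d\theta^2$ on $\{r>0\}$, or its product with a line. Its Ricci tensor is $du^2/2r$, and $R$ is a nowhere vanishing multiple of $(du\wedge d\theta)^2$. So $R$ has weight $-2$ for $\ell=\partial_r$, and $\R\partial_r$ is its only aligned line. As $\nabla_\ell\ell=0$, we have $\Gamma(\ell)_1=0$. By (\ref{eqn: nabla}), each covariant derivative raises the highest weight by at most one. Hence $T^2$ is aligned. But $\nabla_{\partial_\theta}\partial_r=\partial_\theta/r$, so $\R\partial_r$ is nowhere Kundt. In a metric (\ref{eqn: kundt}), on the other hand, the aligned field $\R\partial_v$ is Kundt.

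\subsection*{Dimensions five and higher}
Here $N=n-1$. Our examples are relatives of Stephani's conformally flat metrics \cite{Stephani}.

Give $\R^n$ a scalar product with two negative directions. Let $\sigma$ be an analytic curve of unit speed in the sphere $S^{n-3}$ whose coordinates, together with $\cos u$ and $\sin u$, are linearly independent. As $n\geq5$, a suitable orbit of a one-parameter rotation group will do. Put $c(u)=(\cos u,\sin u,\sigma(u))$. Then $c$ and $c'$ span a totally null plane.

Restrict $u$ to an interval on which $c,c',\dots,c^{(n-1)}$ are independent, and choose a smooth $e(u)\neq0$ orthogonal to $c,\dots,c^{(n-2)}$. By differentiating, we see that $\ip{e^{(i)},c^{(j)}}$ is zero for $i+j\leq n-2$ and non-zero for $i+j=n-1$. Therefore
\begin{equation}\label{eqn: e}
e,\dots,e^{(n-1)}\mbox{ span }\R^n,\qquad\mbox{and }\ c,c'\mbox{ are orthogonal to }e,\dots,e^{(n-3)}.
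\end{equation}
Let $\mathcal Q=\{x\in\R^n\ |\ \ip{x,x}=-1\}$ be anti-de Sitter space of dimension $n-1$. Put $\phi_j=\ip{x,e^{(j)}(u)}$ and $f=1+\phi_0$. On the set $\{f>0\}$ consider
$$g=f^2du^2+g_{\mathcal Q}.$$
Let $\nu=f^{-1}\partial_u$, and let $a_j=e^{(j)}+\phi_jx$ be the gradient of $\phi_j$ along $\mathcal Q$. For $X$ tangent to $\mathcal Q$ we have
$$\nabla_X\nu=0,\qquad\nabla_\nu\nu=-f^{-1}a_0,\qquad\nabla_Xa_j=\phi_jX,\qquad\nabla_\nu a_j=f^{-1}\big(a_{j+1}+\ip{a_0,a_j}\nu\big),$$
$$\nabla u=f^{-1}\nu,\qquad\nabla\phi_j=a_j+f^{-1}\phi_{j+1}\nu,\qquad\ip{a_0,a_j}=\ip{e,e^{(j)}}+\phi_0\phi_j .$$
It follows that $R$ is the tensor of constant curvature $-1$ plus $f^{-1}$ times the Kulkarni--Nomizu product of $\nu\otimes\nu$ and $g$. In particular,
\begin{equation}\label{eqn: ricci}
Ric=-(n-1)g+f^{-1}\big(g+(n-2)\,\nu\otimes\nu\big).
\end{equation}

By induction, $\nabla^kR$ is a sum of tensor products of $g,\nu,a_0,\dots,a_{k-1}$, with permuted slots, whose coefficients are functions of $u,\phi_0,\dots,\phi_k$. At a point $(u,x)$, choose $\ell\neq0$ in the span of $c,c'$ and orthogonal to $x$. This is a null vector tangent to $\mathcal Q$. By (\ref{eqn: e}), it is orthogonal to $\nu,a_0,\dots,a_{n-3}$. So $T^{n-2}$ is aligned with $\R\ell$.

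Now suppose that $g$ is degenerate Kundt on some open set, with line field $L$. After shrinking, we may assume $\phi_1\neq0$. Let $\mathcal B$ be the set of tensor fields which, together with all their covariant derivatives, are aligned with $L$. This set is closed under sums, products, contractions and $\nabla$, and under applying smooth functions to its scalar members. It contains $R$ by Proposition \ref{prop: limit}.

By (\ref{eqn: ricci}), $\mathcal B$ contains $f$ and $\nu\otimes\nu$. Contracting the latter with $\nabla f$ shows that $\phi_1\nu\in\mathcal B$, and dividing by the length gives $\nu\in\mathcal B$. Inductively, $\phi_{j+1}=f\ip{\nu,\nabla\phi_j}\in\mathcal B$ for all $j$. Vectors in $\mathcal B$ are orthogonal to $L$. So $L$ is tangent to $\mathcal Q$ and orthogonal to every $e^{(j)}$, contrary to (\ref{eqn: e}). This completes the proof of Theorem \ref{thm: sharp}. \qed

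\appendix
\section{Appendix: Metrics of arbitrary signature}

A Kundt line field is the same thing as a foliation by totally geodesic null hypersurfaces. In this form, part of the above work extends to every signature. A subspace $F$ is called coisotropic if $F^\perp\subset F$. We assume analyticity here, and we do not obtain a normal form such as (\ref{eqn: kundt}) or those considered in \cite{HHY}.

\begin{thm} Let $(M,g)$ be a real analytic pseudo-Riemannian manifold. At each point $p$ of an open dense subset, either $g$ is rigid, or a neighborhood of $p$ is foliated by totally geodesic coisotropic submanifolds of positive codimension. If $M$ is connected, has constant scalar invariants and is not locally homogeneous, then the second statement holds on an open dense subset.
\end{thm}

\begin{proof} In view of Proposition \ref{prop: rigid} and the first paragraph of the proof of Theorem \ref{thm: csi}, it suffices to consider an open set $U$ on which no $T^k$ is stable at any point, and to find the foliation on some open subset of $U$.

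Fix a frame over $U$. The symmetric $\lambda\in\g$ of norm one for which $\exp(t\lambda)T^k$ is bounded form a non-empty compact set, which decreases with $k$. So one $\lambda$ works for all $k$. Let $F\subset V$ be the sum of its eigenspaces with non-positive eigenvalues. Then $F^\perp\neq0$ is the sum of those with negative eigenvalues, and
\begin{equation}\label{eqn: coisotropic}
\nabla^kR(v_1,\dots,v_{k+3},w)=0\qquad\mbox{for all }k\geq0,\ v_i\in F,\ w\in F^\perp .
\end{equation}

By Witt's theorem, $G$ is transitive on the coisotropic subspaces of each codimension $m\geq 1$. Fix one such subspace $F$, with stabilizer $P_m$, and let $\mathcal Z_m\subset F(U)$ be the set of frames satisfying (\ref{eqn: coisotropic}). This is a closed analytic set, invariant under $P_m$. The derivative of one of its defining functions along $B(v)$, $v\in F$, is again a defining function. By analyticity, the local flows of these fields preserve $\mathcal Z_m$.

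Remove from $\mathcal Z_m$ the points at which it is an analytic manifold of top dimension. What remains is closed, subanalytic and of smaller dimension \cite[Section 7]{BM}. Repeating this, we split $\mathcal Z_m$ into finitely many submanifolds, each preserved by $P_m$ and by the flows above. The projections of the sets $\mathcal Z_m$ cover $U$. By Sard's theorem, one of these submanifolds $\mathcal Z$ has a point at which its projection to $U$ is a submersion.

Now $\mathcal Z/P_m$ is a manifold of coisotropic tangent subspaces $F$, and the horizontal lifts of these subspaces form a plane field tangent to it. This plane field is integrable by (\ref{eqn: coisotropic}) with $k=0$, exactly as in Case 2 of the proof of Theorem \ref{thm: aligned implies kundt}. Through the chosen point take an $m$-dimensional submanifold of $\mathcal Z/P_m$ whose tangent space projects onto a complement of $F$. The local leaves through it form the graph of a coisotropic distribution which is parallel in its own directions. This distribution is integrable, with totally geodesic leaves.
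\end{proof}

\end{document}
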